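\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{A short proof of the Helmholtz decomposition of $BMO$ type vector fields in general unbounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giga and Gu proved that the Helmholtz projection is bounded on $vBMO\cap L^2$ in every uniformly $C^3$ domain of $\mathbf{R}^n$, $n\geq 3$.
We deduce their theorem directly from the $L^2$ decomposition, by one comparison with harmonic functions on concentric balls.
The proof also covers uniformly $C^2$ domains and the dimension $n=2$.
\end{abstract}

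\section{Introduction}
\label{sec:intro}

Let $\Omega$ be a domain in $\mathbf{R}^n$, $n\geq 2$, with boundary $\Gamma$.
The Helmholtz decomposition splits a vector field in $\Omega$ into a solenoidal part and a gradient.
In $L^2$ it requires nothing of the domain.
Write $C^\infty_{\mathrm{c},\sigma}(\Omega)$ for the smooth divergence free fields with compact support in $\Omega$, and $L^2_\sigma(\Omega)$ for their closure in $L^2(\Omega)^n$.
Then every $f\in L^2(\Omega)^n$ can be written as
\begin{equation} \label{HD2}
f=f_0+\nabla p,\qquad f_0\in L^2_\sigma(\Omega),\quad p\in W^{1,2}_{\mathrm{loc}}(\Omega),\qquad
\|f_0\|_{L^2}^2+\|\nabla p\|_{L^2}^2=\|f\|_{L^2}^2;
\end{equation}
see \cite[Lemma II.2.5.1]{Sohr}.
The analogue in $L^r$, $1<r<\infty$, holds in smooth bounded and exterior domains but fails in some smooth unbounded ones; see \cite[Section III.1]{Galdi}.
Farwig, Kozono and Sohr \cite{FKS05}, \cite{FKS07} recovered it in all uniformly $C^1$ domains by working in $L^r\cap L^2$ for $r\geq2$ and in $L^r+L^2$ for $r<2$.

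At $r=\infty$ the decomposition fails even in the whole space, and one turns to bounded mean oscillation.
Let $u_E$ be the mean of $u$ over $E$, let $B_r(x)$ be the open ball with center $x$ and radius $r$, and let $d$ be the distance to $\Gamma$.
The relevant seminorms are
\[
[u]_{BMO}:=\sup_{B_r(x)\subset\Omega}\frac1{|B_r(x)|}\int_{B_r(x)}|u-u_{B_r(x)}|\,dy,
\qquad
[u]_b:=\sup_{z\in\Gamma,\ r>0}r^{-n}\int_{\Omega\cap B_r(z)}|u|\,dy.
\]
The space $vBMO^{\infty,\infty}(\Omega)$ of Giga and Gu consists of the vector fields for which
\[
[f]_{vBMO}:=[f]_{BMO}+[\nabla d\cdot f]_b
\]
is finite; thus the boundary seminorm sees only the normal component.
Its intersection with $L^2(\Omega)^n$ is denoted by $vBMOL^2(\Omega)$ and has the norm $[f]_{vBMO}+\|f\|_{L^2(\Omega)}$.

Giga and Gu obtained the decomposition of $vBMO^{\infty,\infty}$ in the half space \cite{GGhalf} and in bounded $C^3$ domains \cite{GGbdd}.
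For $n\geq3$ they then decomposed $vBMOL^2$ in slightly perturbed half spaces \cite{GGpert}, and finally in all uniformly $C^3$ domains \cite[Theorem 1]{GG}.
Our aim is a short proof of this last result, which is contained in the following statement.
The meaning of type $(\alpha,\beta,K)$ is recalled in Section \ref{sub:fold}.

\begin{theorem} \label{MT}
Let $n\geq2$, and let $\Omega\subset\mathbf{R}^n$ be a uniformly $C^2$ domain of type $(\alpha,\beta,K)$.
Every $f\in vBMOL^2(\Omega)$ has exactly one decomposition $f=f_0+\nabla p$ with
\begin{align*}
f_0\in vBMOL^2_\sigma(\Omega)&:=vBMO^{\infty,\infty}(\Omega)\cap L^2_\sigma(\Omega),\\
\nabla p\in GvBMOL^2(\Omega)&:=\{\nabla p\in vBMOL^2(\Omega)\mid p\in L^1_{\mathrm{loc}}(\Omega)\},
\end{align*}
and
\begin{equation} \label{MTE}
\|f_0\|_{vBMOL^2(\Omega)}+\|\nabla p\|_{vBMOL^2(\Omega)}\leq C(n)\big(1+L^{-n/2}\big)\|f\|_{vBMOL^2(\Omega)},
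\end{equation}
where $L:=\min\{\alpha,\beta,1/K\}$.
Hence $f\mapsto f_0$ is a bounded linear projection in $vBMOL^2(\Omega)$ whose range is $vBMOL^2_\sigma(\Omega)$ and whose kernel is $GvBMOL^2(\Omega)$.
\end{theorem}

The proof in \cite{GG} starts from the decomposition of $L^{2n}\cap L^2$.
It cuts off, corrects the divergence with Bogovski\u{\i}'s operator, and applies the main theorems of \cite{GGbdd} and \cite{GGpert}, both of which rest on potential theory.
The restriction $n\geq3$ is inherited from \cite{GGpert}.
We use none of these results.
Besides \eqref{HD2} and textbook facts on $W^{1,2}$ and harmonic functions, we need only the John--Nirenberg inequality in a cube.

Our strategy is to estimate the field $\nabla p$ of \eqref{HD2} at one point at a time.
At a boundary point we flatten $\Gamma$ by a vertical shear and reflect, the tangential components evenly and the normal component oddly.
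An odd function has mean zero.
So the mean oscillation of the reflected field, on balls centered at that point, measures both parts of the $vBMO$ seminorm at once.
The reflected fields are a gradient and a solenoidal field only up to errors, whose relative size on the ball of radius $r$ is $O(r)$.
Since averages grow no faster than $\log(1/r)$, these errors can be absorbed when we compare with a harmonic function.
At an interior point the same comparison applies with no error.

The ingredients have a long history.
Comparison with harmonic functions is Campanato's method \cite{Cam}.
Acquistapace \cite{Acq} used it for $BMO$ gradient estimates in the Dirichlet problem, balancing the oscillation of the coefficients against the logarithmic growth of averages.
Perturbing at a single point is in the spirit of Caffarelli \cite{Caf}; for flattening and reflection with coefficients that are exact only at the center, see also \cite{KZ}.
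The even--odd reflection of $vBMO$ fields comes from \cite{GGhalf}, \cite{GGbdd}, and Lemma \ref{chain} below is a standard chain argument as in \cite{Jones}, \cite{Staples}.
The work closest in method is that of Dong, Yang and Yang \cite[Theorem 1.1]{DYY}.
They prove a $BMO$ gradient estimate for the Neumann problem with variable coefficients and rougher boundaries, using flattening, mean oscillation estimates, Jones' extension and multipliers of $BMO$.
Their theorem concerns bounded domains and does not include the bound for $[\nabla d\cdot\nabla p]_b$; we do not use it.

Section \ref{sec:2} contains the estimate on concentric balls and the properties of the reflection.
In Section \ref{sec:3} we apply them in the interior and at the boundary, and prove Theorem \ref{MT}.

\section{Basic inequalities for the mean oscillation}
\label{sec:2}

From now on $C$ denotes constants that depend only on $n$. We put
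\[
\lambda:=2^{n/2},\qquad \delta:=2^{-n-4},\qquad B_r:=B_r(0),\qquad B_r^+:=B_r\cap\{y_n>0\},
\]
and write $y=(y',y_n)$ for points and vectors.
For $0<|E|<\infty$ and a scalar or vector valued $u\in L^2(E)$, let
\[
\|u\|_E:=\Big(\frac1{|E|}\int_E|u|^2\,dy\Big)^{1/2},\qquad
\osc(u;E):=\|u-u_E\|_E=\min_c\|u-c\|_E .
\]
If $E\subset F$, then
\begin{equation} \label{sub}
\osc(u;E)^2+|u_E-u_F|^2=\|u-u_F\|_E^2\leq\frac{|F|}{|E|}\osc(u;F)^2 .
\end{equation}

\subsection{An estimate on concentric balls}
\label{sub:ball}

Let $R>0$. For $u\in L^2(B_R)^n$ and $0\leq\varepsilon<R$ we set
\[
N_\varepsilon(u):=\|u\|_{B_R}+\sup_{\varepsilon<r\leq R}\osc(u;B_r),\qquad N(u):=N_0(u).
\]
Note that $N_\varepsilon(u)$ is finite when $\varepsilon>0$.

\begin{lemma} \label{growth}
If $\varepsilon<r\leq R$, then $\frac rR\|u\|_{B_r}\leq\lambda N_\varepsilon(u)$.
\end{lemma}

\begin{proof}
For $s\leq t\leq\min\{2s,R\}$, inequality \eqref{sub} gives
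\[
\|u\|_{B_s}\leq|u_{B_t}|+\|u-u_{B_t}\|_{B_s}\leq\|u\|_{B_t}+\lambda\osc(u;B_t).
\]
One passes from $r$ to $R$ in $\lceil\log_2(R/r)\rceil\leq R/r$ such steps.
\end{proof}

The next proposition is the only elliptic estimate of the paper.

\begin{proposition} \label{key}
Let $u,g,v\in L^2(B_R)^n$ and $q\in W^{1,2}(B_R)$. Suppose that $\dv v=0$ in $B_R$ and
\begin{equation} \label{almost}
|u-\nabla q|+|g-v-\nabla q|\leq\delta\,\frac{|y|}R\,\big(|u|+|g|\big)\qquad\text{for a.e. }y\in B_R .
\end{equation}
Then $N(u)\leq C\big(N(g)+\|u\|_{B_R}\big)$.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<r\leq R$, and let $w$ be the harmonic function in $B_r$ with $q-w\in W^{1,2}_0(B_r)$.
In $L^2(B_r)^n$ the field $\nabla(q-w)$ is orthogonal to $\nabla w$, to $v$ and to constants. Therefore
\[
\int_{B_r}|\nabla(q-w)|^2\,dy=\int_{B_r}(v+\nabla q-g_{B_r})\cdot\nabla(q-w)\,dy,
\]
and so $\|\nabla q-\nabla w\|_{B_r}\leq\osc(g;B_r)+\|g-v-\nabla q\|_{B_r}$.
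By \eqref{almost} and Lemma \ref{growth},
\[
e:=\|u-\nabla w\|_{B_r}\leq N(g)+2\delta\lambda\big(N_\varepsilon(u)+N(g)\big).
\]
Expand $\nabla w=\sum_{k\geq0}H_k$, where the components of $H_k$ are homogeneous harmonic polynomials of degree $k$.
The $H_k$ are orthogonal on every ball centered at $0$, so that
\[
\osc(\nabla w;B_{r/2})^2=\sum_{k\geq1}4^{-k}\|H_k\|_{B_r}^2\leq\tfrac14\osc(\nabla w;B_r)^2 .
\]
Since $4\delta\lambda^2=\frac14$, we obtain
\[
\osc(u;B_{r/2})\leq\tfrac12\osc(\nabla w;B_r)+\lambda e
\leq\tfrac12\osc(u;B_r)+2\lambda e
\leq\tfrac34N_\varepsilon(u)+CN(g).
\]
This controls $\osc(u;B_s)$ for $\varepsilon<s\leq R/2$.
For $R/2<s\leq R$ we have $\osc(u;B_s)\leq\lambda\|u\|_{B_R}$. Hence
\[
N_\varepsilon(u)\leq\tfrac34N_\varepsilon(u)+CN(g)+(1+\lambda)\|u\|_{B_R}.
\]
We absorb the first term on the right, which is finite, and let $\varepsilon\to0$.
\end{proof}

\subsection{Reflection at a boundary point}
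\label{sub:fold}

As in \cite{GG}, $\Omega$ is called a uniformly $C^k$ domain of type $(\alpha,\beta,K)$ if the following holds at each $z\in\Gamma$.
After a rigid motion taking $z$ to $0$, there is a $C^k$ function $h$ on $\{|x'|<\alpha\}$ with $h(0')=0$, $\nabla'h(0')=0'$ and all derivatives of order at most $k$ bounded by $K$, such that within the set
\[
\{x\mid |x'|<\alpha,\ |x_n-h(x')|<\beta\}
\]
the domain $\Omega$ is given by $x_n>h(x')$ and $\Gamma$ by $x_n=h(x')$.

Let $\Omega$ be as in Theorem \ref{MT}. We fix
\[
\rho:=\frac{\delta L}{n},\qquad R:=\frac{\rho}{24n},
\]
and work in the above coordinates at a point $z\in\Gamma$; vector fields are rotated accordingly.
The mean value theorem gives
\begin{equation} \label{slope}
|\nabla'h(x')|\leq nK|x'|\leq\delta\,\frac{|x'|}\rho\leq\delta\qquad\text{for }|x'|<\rho .
\end{equation}
As $\rho\leq\alpha$ and $2\rho\leq\beta$, the description of $\Omega$ and $\Gamma$ by $h$ is valid in $B_\rho$.
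Define
\[
\Phi(y):=\big(y',\,|y_n|+h(y')\big)\qquad\text{for }|y'|<\rho .
\]
This map is even in $y_n$, and on each side of $\{y_n=0\}$ it is a volume preserving $C^2$ diffeomorphism onto its image.
Since $|h(y')|\leq|y'|$, we have $|\Phi(y)|\leq2|y|$ and
\begin{equation} \label{incl}
\Omega\cap B_{r/2}\subset\Phi(B_r^+)\subset\Omega\cap B_{2r}\qquad\text{for }0<r\leq R .
\end{equation}

Because $d$ is Lipschitz, it is differentiable at $x=\Phi(y)$ for a.e.\ $y\in B_R$.
There $\nabla d(x)=(x-\xi)/|x-\xi|$, where $\xi\in\Gamma$ is nearest to $x$.
Now $|\xi|\leq2|x|\leq4|y|<\rho$, so $\xi$ lies on the graph of $h$ and $\nabla d(x)$ is the upward unit normal to the graph at $\xi$.
With $e_n:=(0',1)$, it follows from \eqref{slope} that
\begin{equation} \label{normal}
|\nabla d(\Phi(y))-e_n|\leq|\nabla'h(\xi')|\leq\frac{|y|}R\qquad\text{for a.e. }y\in B_R .
\end{equation}

For $u\in L^2(\Omega)^n$ we define the \emph{reflected field} at $z$ by
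\[
\widehat u(y):=\big(u'(\Phi(y)),\ \sgn(y_n)\,u_n(\Phi(y))\big),\qquad y\in B_R .
\]

\subsection{Mean oscillation of the reflected field}
\label{sub:osc}

The John--Nirenberg inequality \cite{JN} states that, for a cube $Q$,
\[
\osc(u;Q)\leq C\sup_{Q'}\frac1{|Q'|}\int_{Q'}|u-u_{Q'}|\,dy,
\]
where $Q'$ runs over the parallel subcubes of $Q$. For $u\in L^2(\Omega)^n$ it yields
\begin{equation} \label{JN}
\osc\big(u;B_{10s}(x)\big)\leq C[u]_{BMO}\qquad\text{whenever }B_{11s}(x)\subset\Omega .
\end{equation}
Indeed, cover $B_{10s}(x)$ by at most $C$ cubes $Q$ of diameter $s/2$ which meet it.
The ball circumscribed about any subcube of such a $Q$ lies in $B_{11s}(x)$.
Hence both $\osc(u;Q)$ and $|u_Q-u_{B_{11s}(x)}|$ are at most $C[u]_{BMO}$, and \eqref{JN} follows by summing over the cubes.

A chain of boxes carries this bound up to the boundary.

\begin{lemma} \label{chain}
If $u\in L^2(\Omega)^n$ and $0<r\leq R$, then $\osc(u\circ\Phi;B_r)\leq C[u]_{BMO}$.
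\end{lemma}

\begin{proof}
Put $U:=u\circ\Phi$. The cube $I_0:=[-r,r)^{n-1}$ has diameter $\ell_0=2r\sqrt{n-1}\leq nR$.
To each dyadic subcube $I$ of $I_0$, with center $c_I$ and diameter $\ell$, we attach
\[
W_I:=I\times(3\ell,12\ell),\qquad x_I:=\Phi(c_I,12\ell).
\]
Since $|x_I|\leq13\ell_0$, the ball $B_{11\ell}(x_I)$ lies in $B_\rho$.
It also lies in $\Omega$, because $x_n-h(x')\geq12\ell-11(1+\delta)\ell>0$ on it.
For $y\in W_I$ we have $|\Phi(y)-x_I|\leq2|y'-c_I|+|y_n-12\ell|<10\ell$.
Thus $\Phi(W_I)$ is a subset of $B_{10\ell}(x_I)$ of comparable measure, and \eqref{sub} and \eqref{JN} give
\[
\osc(U;W_I)\leq C[u]_{BMO}.
\]
If $J$ is a child of $I$, then $W_I\cap W_J=J\times(3\ell,6\ell)$ fills a fixed fraction of both boxes.
Hence $|U_{W_I}-U_{W_J}|\leq C[u]_{BMO}$ by \eqref{sub}.
With $c:=U_{W_{I_0}}$, we conclude that $\|U-c\|_{W_I}\leq C(k+1)[u]_{BMO}$ for $I$ of generation $k$.
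The boxes of generation $k$ have total measure $2^{-k}|W_{I_0}|\leq C2^{-k}r^n$, and the boxes of all generations cover $B_r^+$. As $U$ is even in $y_n$,
\[
\int_{B_r}|U-c|^2\,dy\leq Cr^n[u]_{BMO}^2\sum_{k\geq0}(k+1)^22^{-k}\leq Cr^n[u]_{BMO}^2 . \qedhere
\]
\end{proof}

We can now compare $N(\widehat u)$ with the $vBMO$ seminorm in both directions. Put
\[
M(u):=[u]_{vBMO}+L^{-n/2}\|u\|_{L^2(\Omega)},
\]
and recall that $R/L$ depends only on $n$.

\begin{proposition} \label{compare}
Let $u\in L^2(\Omega)^n$, and let $\widehat u$ be its reflected field at $z\in\Gamma$.
\begin{enumerate}
\item[(i)] We have $N(\widehat u)\leq CM(u)$.
\item[(ii)] If $0<r\leq R/2$, then
\[
r^{-n}\int_{\Omega\cap B_r(z)}|\nabla d\cdot u|\,dx\leq CN(\widehat u),
\]
and $\osc(u;B)\leq CN(\widehat u)$ for every ball $B\subset\Omega\cap B_r(z)$ of radius $r/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U:=u\circ\Phi$ and $V:=(\nabla d\cdot u)\circ\Phi$, and let $0<s\leq R$.
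The last component of $\widehat u$ is odd in $y_n$, so
\begin{equation} \label{odd}
\osc(\widehat u;B_s)^2=\osc(U';B_s)^2+\|U_n\|_{B_s}^2 .
\end{equation}
By \eqref{normal} and Lemma \ref{growth},
\begin{equation} \label{VU}
\|V-U_n\|_{B_s}\leq\frac sR\|U\|_{B_s}\leq\lambda N(U).
\end{equation}

(i) We have $\|\widehat u\|_{B_R}=\|U\|_{B_R}\leq CM(u)$, and therefore $N(U)\leq CM(u)$ by Lemma \ref{chain}.
By \eqref{incl}, $|V_{B_s}|\leq C[\nabla d\cdot u]_b$. Hence \eqref{VU} gives
\[
\|U_n\|_{B_s}\leq\osc(U;B_s)+|V_{B_s}|+\|V-U_n\|_{B_s}\leq CM(u),
\]
and (i) follows from \eqref{odd}.

(ii) By \eqref{odd}, $N(U)\leq N(\widehat u)$ and $\|U_n\|_{B_{2r}}\leq N(\widehat u)$.
So $\|V\|_{B_{2r}}\leq CN(\widehat u)$ by \eqref{VU}.
Since $\Omega\cap B_r\subset\Phi(B_{2r}^+)$, the first claim follows from the Cauchy--Schwarz inequality.
For the second, write $B=\Phi(E)$ with $E\subset B_{2r}^+$.
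Then $|E|=4^{-n}|B_{2r}|$, and \eqref{sub} gives $\osc(u;B)=\osc(U;E)\leq2^nN(U)$.
\end{proof}

\section{The Helmholtz projection in $vBMOL^2$}
\label{sec:3}

In this section $f\in vBMOL^2(\Omega)$, and $f=f_0+\nabla p$ is its $L^2$ decomposition \eqref{HD2}.

\subsection{Estimate in the interior}

\begin{lemma} \label{int}
If $B_s(x)\subset\Omega$ and $0<r\leq s$, then
\[
\osc\big(\nabla p;B_r(x)\big)\leq C\big([f]_{BMO}+\osc(\nabla p;B_s(x))\big).
\]
\end{lemma}

\begin{proof}
Assume $x=0$. For $r\geq s/2$ the claim follows from \eqref{sub}.
For smaller $r$, let $a$ and $b$ be the means of $\nabla p$ and $f$ over $B_{s/2}$.
We apply Proposition \ref{key}, with $s/2$ in the role of $R$, to
\[
q=p-a\cdot y,\qquad u=\nabla p-a,\qquad g=f-b,\qquad v=f_0+a-b .
\]
The left side of \eqref{almost} vanishes.
Moreover $N(g)\leq C[f]_{BMO}$ by \eqref{JN}, and $\|u\|_{B_{s/2}}\leq\lambda\osc(\nabla p;B_s)$ by \eqref{sub}.
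\end{proof}

\subsection{Estimate at a boundary point}

\begin{lemma} \label{bdry}
At every $z\in\Gamma$, the reflected field of $\nabla p$ satisfies $N(\widehat{\nabla p})\leq CM(f)$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Proposition \ref{key} for $u:=\widehat{\nabla p}$ and $g:=\widehat f$.

Let $q:=p\circ\Phi$. In the bounded convex domain $B_R^+$ this function is locally in $W^{1,2}$ and has a square integrable gradient, so it belongs to $W^{1,2}(B_R^+)$; see \cite[Section 1.1.11]{Mazya}.
Being even in $y_n$, it belongs to $W^{1,2}(B_R)$. By the chain rule,
\[
\nabla q=u+\big((\partial_np)\circ\Phi\big)\,(\nabla'h,0),\qquad\text{so that}\qquad|u-\nabla q|\leq|\nabla'h|\,|u| .
\]

Next, let $v:=Tf_0$, where $T:L^2(\Omega)^n\to L^2(B_R)^n$ is the bounded operator
\[
T\phi:=\widehat\phi-\sgn(y_n)\,\big(\nabla'h(y')\cdot(\phi'\circ\Phi)\big)\,e_n .
\]
If $\phi\in C^\infty_{\mathrm{c},\sigma}(\Omega)$, then $T\phi$ vanishes near $\{y_n=0\}$, is of class $C^1$, and
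\[
\dv T\phi=\Big(\sum_{j<n}\big(\partial_j\phi_j+\partial_jh\,\partial_n\phi_j\big)+\partial_n\phi_n-\sum_{j<n}\partial_jh\,\partial_n\phi_j\Big)\circ\Phi=0 .
\]
Since $f_0$ is an $L^2$ limit of such fields, $\dv v=0$ in the whole ball $B_R$.
As $\widehat{f_0}=g-u$, we also have $|g-u-v|\leq|\nabla'h|\,|g-u|$.

Consequently the left side of \eqref{almost} is at most $3|\nabla'h|(|u|+|g|)$, and $3|\nabla'h(y')|\leq\delta|y|/R$ by \eqref{slope}.
Proposition \ref{key}, Proposition \ref{compare} (i) and \eqref{HD2} now give
\[
N(u)\leq C\big(N(\widehat f\,)+R^{-n/2}\|\nabla p\|_{L^2(\Omega)}\big)\leq CM(f). \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{MT}]
We first show that $[\nabla p]_{vBMO}\leq CM(f)$. For $z\in\Gamma$ and $r>0$ we have
\[
r^{-n}\int_{\Omega\cap B_r(z)}|\nabla d\cdot\nabla p|\,dx\leq CM(f).
\]
For $r\leq R/2$ this follows from Lemma \ref{bdry} and Proposition \ref{compare} (ii).
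For $r>R/2$ it follows from $|\nabla d|\leq1$, the Cauchy--Schwarz inequality and \eqref{HD2}.

Now let $B_r(x)\subset\Omega$. We claim that $\osc(\nabla p;B_r(x))\leq CM(f)$, which implies $[\nabla p]_{BMO}\leq CM(f)$.
For $r\geq R/4$ the claim follows from \eqref{HD2}.
For $r<R/4$, Lemma \ref{int} allows us to replace $r$ by $s:=\min\{d(x),R/4\}$.
Only the case $s=d(x)<R/4$ remains.
Then $B_s(x)\subset\Omega\cap B_{2s}(z)$, where $z\in\Gamma$ is nearest to $x$, and Lemma \ref{bdry} and Proposition \ref{compare} (ii) apply again.

Thus $[\nabla p]_{vBMO}\leq CM(f)$, and the same bound holds for $f_0=f-\nabla p$.
Together with \eqref{HD2}, this proves the existence of the decomposition and the estimate \eqref{MTE}.

Finally, if $\pi\in L^1_{\mathrm{loc}}(\Omega)$ and $\nabla\pi\in L^2(\Omega)^n$, then $\nabla\pi$ is orthogonal to $C^\infty_{\mathrm{c},\sigma}(\Omega)$ and hence to $L^2_\sigma(\Omega)$.
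So $vBMOL^2_\sigma(\Omega)\cap GvBMOL^2(\Omega)=\{0\}$.
This gives uniqueness, the linearity of $f\mapsto f_0$, and the assertions on its range and kernel.
\end{proof}

\end{document}
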